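\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Enc}{\mathrm{Enc}}

\title{Finite Instantiation Simulates Lazy Decision Procedures\\ on Mainly Difference Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A quantifier-free Presburger formula can be decided by writing each integer variable with $S$ bits and calling a SAT solver. Solution bounds say how large $S$ must be, but not whether the resulting Boolean formula has a short refutation. We prove that it has one whenever a lazy decision procedure working with the input atoms has one, provided that the non-difference constraints mention few variables. For difference logic, and more generally for unit two-variable constraints, resolution on the bit-level encoding polynomially simulates the lazy procedure, even when the constants and the domain are exponentially large. If the other constraints mention $K$ variables, the overhead is a function of $K$ and their coefficients, times a polynomial of fixed degree in the size of the encoding. The restriction is necessary. We give a chain of $n$ equations whose encoding needs refutations of size $2^{\Omega(\min(n,S))}$, although a lazy procedure refutes it with one lemma.
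\end{abstract}

\section{Introduction}

A formula of \emph{quantifier-free Presburger arithmetic} (QFP) is a Boolean combination of linear constraints over the integers. There are two main ways to decide such a formula with a SAT solver. A \emph{lazy} procedure gives the solver only the Boolean structure, and supplies arithmetic lemmas on demand. \emph{Finite instantiation} computes a bound on the size of a solution, writes each variable with $S$ bits, and gives the solver the whole arithmetic circuit.

Seshia and Bryant~\cite{SB} observed that formulas from software verification consist mostly of difference constraints. Suppose that only $k$ constraints are of another kind, each with at most $w$ variables. They showed that
\[
S=O\bigl(\log n+\log(b_{\max}+1)+k\log(a_{\max}w)\bigr)
\]
bits suffice, where $n$ is the number of variables and $a_{\max}$, $b_{\max}$ bound the coefficients and constants. Their procedure beat the lazy provers of the time on most of their benchmarks. Their paper leaves open how the number of bits affects the SAT solver. It also recalls a conjecture of Borosh and Treybig on solution bounds, but that had been proved by Veselov~\cite{Ves}.

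A solution bound controls the size of the encoding, and not the work needed to refute it. A lazy procedure disposes of a negative cycle of difference constraints with one lemma. A SAT solver has to rediscover this fact from the gates of many adders. The obvious way is to go through the values of the variables, which takes $2^{\Theta(S)}$ steps and is exponential in the length of the constants. One cannot simply add up the constraints, since $x\ge y$ has no small CNF over the bits of $x$ and $y$.

We show that this loss can be avoided, and that the parameters of~\cite{SB} also govern the length of proofs. Let $N$ be the size of the encoding. The contributions are as follows.
\begin{enumerate}[$\bullet$]
\item For difference logic, and for all constraints $\pm x\pm y\ge b$, resolution on the encoding polynomially simulates every lazy procedure whose lemmas use the input atoms (Corollary~\ref{cor:dl}). This holds for every $S$ and for constants of any size.
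\item If the other constraints mention $K\le kw$ variables and have coefficient vectors of $\ell_1$-norm at most $\alpha\le wa_{\max}$, the overhead is at most
\[
\min\bigl\{(N\alpha)^{O(K)},\ \alpha^{O(K^2)}N^{O(1)}\bigr\}
\]
(Theorems~\ref{thm:sim} and~\ref{thm:fpt}). The number of bits, the constants and the number of difference constraints enter only through $N$.
\item Exponential dependence on $K$ is unavoidable, and for large $K$ the refutation size can be exponential in the number of bits (Theorem~\ref{thm:lb}).
\end{enumerate}
These results concern the existence of short proofs. An idealized clause-learning solver with restarts simulates resolution~\cite{PD}, but we make no claim about any particular search heuristic. We also do not cover lazy procedures that put new atoms into their learned clauses.

\medskip\noindent{\bf Related Work.}
Robere, Kolokolova and Ganesh~\cite{RKG} model lazy solvers as resolution with theory lemmas, and we use their model. Petke and Jeavons~\cite{PJ} show that the order encoding keeps some tractable constraint classes tractable for SAT solvers. That encoding is unary, so its size is exponential in $S$. Formulas that need exponentially many lemmas over the input atoms are well known~\cite{SSB,BDM}. We know of no earlier simulation in the other direction for a binary encoding.

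The closest earlier technique is that of Beame and Liew~\cite{BL}, who refute incorrect ring identities on multiplier circuits by reasoning in ``critical strips'' of logarithmically many columns. Our windows are strips of this kind. Their problem concerns equalities, where the first wrong output bit locates the strip. With inequalities, the slack of each constraint can have any magnitude, and the proof has to determine these magnitudes. To do so we combine strips with the automata of Wolper and Boigelot~\cite{WB} and a proximity argument in the style of Cook et al.~\cite{CGST}. The lower bound applies the method of random restrictions~\cite{BP} to a Tseitin-type formula on a grid, a setting studied by Dantchev and Riis~\cite{DR}.

\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:back} defines the encoding and the proof systems. Section~\ref{sec:main} proves the simulation, first treating sums of difference constraints, then conjunctions, and then arbitrary formulas. Section~\ref{sec:imp} makes the degree of the polynomial independent of $K$. Section~\ref{sec:cmp} gives separations in both directions, and Section~\ref{sec:con} concludes.

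\section{Background}\label{sec:back}

\subsection{Preliminaries}

An \emph{atom} is a constraint $a\cdot x\ge b$ with integer data and $a\neq0$. Write $\|a\|=\sum_i|a_i|$. A constraint is \emph{unit} if $\|a\|\le2$, and \emph{general} otherwise. Difference constraints are unit. A formula $\Phi$ is given by a CNF, its \emph{skeleton}, in which each atom $\varphi$ is represented by a Boolean variable $e_\varphi$. The skeleton may have other Boolean variables as well.

\begin{definition}
A \emph{theory lemma} is a clause over the variables $e_\varphi$ that is true for every $x\in\Z^n$. A \emph{lazy refutation} of $\Phi$ is a resolution refutation of the skeleton together with theory lemmas. The \emph{size} of a refutation is its number of clauses.
\end{definition}

A theory lemma counts as one clause, however hard it is to verify.

For an integer $y$, let $y^{(j)}=\lfloor y/2^j\rfloor$ and $y[j]=y^{(j)}\bmod 2$. We apply this notation to vectors coordinatewise. Logarithms are to base $2$.

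\subsection{The Encoding}

Each $x_i$ ranges over $[0,2^S)$ and has bits $x_{i,j}$, where $x_{i,j}$ is the constant $0$ for $j\ge S$. Other intervals are obtained by a shift, which changes only the constants $b$.

An atom $\varphi$ is encoded by computing its slack $a\cdot x-b$ column by column and testing the sign. Let $Q=2^q$ be the least power of two above $\|a\|$. Let $T_0$ be the least integer with $T_0\ge S$ and $2^{T_0}>|b|$, and put $T=T_0+q+1$. For $0\le j<T$, \emph{slice} $j$ computes a \emph{digit} $s_j\in\{0,1\}$ and a \emph{carry} $c_{j+1}$ from
\begin{equation}\label{eq:col}
\sum_i a_ix_{i,j}+(-b)[j]+c_j=s_j+2c_{j+1},\qquad c_0=0.
\end{equation}
Each carry is held in a two's complement register with range $[-Q,Q)$. If $c_j$ is in this range, then so is $c_{j+1}$. Summing~\eqref{eq:col} gives
\[
a\cdot x-b=\sum_{j<T}s_j2^j+2^TE,\qquad E=c_T+(-b)^{(T)}.
\]
A last subcircuit sets $e_\varphi=1$ exactly when $E\ge0$.

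The slices and the last subcircuit may be any circuits of fan-in two that compute these functions for all register values. Each gate, including each digit and register bit, has its own variable and its usual defining clauses. These clauses and the skeleton form the CNF $\Enc_S(\Phi)$. Let $N$ be its number of variables plus its number of clauses. With ordinary adders, $N$ is polynomial in $S$ and the length of $\Phi$.

The negation of $\varphi$ is $(-a)\cdot x\ge1-b$. It satisfies~\eqref{eq:col} with digits $1-s_j$ and carries $-c_j$, and with $-E-1$ in place of $E$. We therefore treat both signs alike. A \emph{constraint} is an atom or its negation. It has digits $s_{\varphi,j}$, which are literals of the encoding, and carries with $|c_j|\le Q$. For both signs, $(-b)^{(T_0)}\in\{-1,0\}$.

\subsection{Refuting Partial Assignments}

We say that a partial assignment $\tau$ is \emph{refuted} once it falsifies a clause of the encoding or a clause already derived. Extensions of a refuted assignment are refuted. We use two standard rules.
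\begin{enumerate}[(1)]
\item \emph{Branching.} If all extensions of $\tau$ to $r$ more variables are refuted, then $\tau$ is refuted after at most $2^r$ further resolution steps.
\item \emph{Evaluation.} If $\tau$ assigns the inputs of a gate, then the wrong output value falsifies a defining clause. So we may extend $\tau$ by evaluating a subcircuit, at one step per gate. If the evaluation disagrees with $\tau$, then $\tau$ is refuted.
\end{enumerate}

The \emph{window} $[j,j+t)$ of an integer variable consists of its bits $j,\dots,j+t-1$. The \emph{residue} of $a\cdot x\ge b$ on this window is
\[
a\cdot x^{(j)}+(-b)^{(j)}\pmod{2^t}.
\]
It is determined by the windows of the variables that occur in $a$. We say that a residue \emph{lies in} an interval if it is congruent to an integer of that interval.

\section{Main Theoretical Results}\label{sec:main}

\subsection{Sums of Difference Constraints}

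We begin with a single constraint. If its slack is known to be small, then a window determines the slack up to one carry.

\begin{lemma}\label{lem:one}
Let $\tau$ make the constraint $\varphi$ true, assign the window $[j,j+t)$ of its variables, and set all digits $s_{\varphi,i}$ with $i\ge J$ to $0$, where $J>j$. Let $\mu=0$, or let $\mu=2^{i-j}$ for some $i\in[j,j+t)$ such that $\tau$ sets $s_{\varphi,i}=1$. Let $\varepsilon=0$ if $j=0$, and $\varepsilon=Q$ otherwise. If the residue does not lie in $[\mu-\varepsilon,\ 2^{J-j}+\varepsilon]$, then $\tau$ can be refuted in $O(Q^2N)$ steps.
\end{lemma}

\begin{proof}
If $j\ge T$, then $\mu=0$ and the residue is $0$ or $-1$, so there is nothing to prove. Otherwise, branch on the register $c_j$ and evaluate the slices from $j$ to $\min(j+t,T)-1$.

If this reaches column $T$, we may assume that $E=0$. Indeed, $E<0$ contradicts the truth of $\varphi$ by evaluation. If $E>0$, branch on $c_{T_0}$ and evaluate the last $q+1$ slices. Their input bits are zero, so~\eqref{eq:col} gives $2^{q+1}E\le(-b)^{(T_0)}+c_{T_0}\le Q$. This is a disagreement.

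In every branch not yet refuted, summing~\eqref{eq:col} shows that the residue is congruent to $\sigma-c_j$, where $\sigma=\sum s_{\varphi,i}2^{i-j}$ is taken over the digits in the window. As $\mu\le\sigma<2^{J-j}$ and $|c_j|\le\varepsilon$, no such branch exists.
\end{proof}

Fix a set of constraints in $n$ variables. Let $K\ge1$ bound the total number of variables in its general constraints. Let $\alpha\ge2$ bound all norms $\|a\|$, and put $M=\alpha+1$.

\begin{definition}
A \emph{row} $R$ is either a single general constraint, or a sequence of $\ell\le2n+1$ unit constraints
\[
u_1-u_0\ge b_1,\quad u_2-u_1\ge b_2,\quad\dots,\quad u_\ell-u_{\ell-1}\ge b_\ell,
\]
where each $u_r$ belongs to $\{0,\pm x_1,\dots,\pm x_n\}$. In the first case $\ell=1$. We write $a_R\cdot x\ge b_R$ for the sum of the constraints of $R$.
\end{definition}

The encoding has no circuit for this sum. The next lemma allows us to reason about it nevertheless. Call an integer $\rho$ \emph{violating at level $j$} if $\rho<-M$, or if $j=0$ and $\rho<0$.

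\begin{lemma}\label{lem:row}
Let $R$ be a row of length $\ell$, let $h\ge1$, and let $\rho$ be an integer with
\[
2^t\ge|\rho|+\ell2^h+M+1.
\]
Let $\tau$ make the constraints of $R$ true and set all their digits in positions $\ge j+h$ to $0$. Suppose that $\tau$ assigns the window $[j,j+t)$ of the variables in $a_R$, and that the sum has residue $\rho$ there. Then $\tau$ can be refuted in either of the following cases:
\begin{enumerate}[(a)]
\item $\rho$ is violating at level $j$;
\item $\tau$ sets $s_{\varphi,i}=1$ for some $\varphi\in R$ and some $i\ge j$ with $2^{i-j}\ge\rho+M+1$.
\end{enumerate}
The number of steps is $O(\ell^48^tN)$ for a row of unit constraints, and $\alpha^{O(K)}N$ for a general constraint.
\end{lemma}

\begin{proof}
The carries of the $\ell$ constraints accumulate, so we look at some further columns below $j$. Let $Q$ be the largest carry bound in $R$, and let $\nu$ be least with $2^\nu>\ell(Q+1)$. Put
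\[
j'=\max(0,j-\nu),\qquad f=2^{j-j'}.
\]
In the rest of the proof, windows are $[j',j+t)$ and congruences are modulo $f2^t$. Let $\varepsilon=0$ if $j'=0$, and $\varepsilon=Q$ otherwise. Let $\mu=0$ in case (a) and $\mu=2^{i-j'}$ in case (b).

We first refute every extension of $\tau$ in which the residue of the sum does not lie in the open interval
\begin{equation}\label{eq:int}
\bigl(\mu-f,\ f(\ell2^h+1)\bigr).
\end{equation}
For a general constraint this follows from Lemma~\ref{lem:one}, since $\varepsilon<f$.

For a row of unit constraints, let $D_r$ be the sum of the residues of its first $r$ constraints. The variable terms telescope, so $D_r$ depends only on the windows of the variables in $u_0$ and $u_r$. Let $I_r$ be the sum of the first $r$ intervals given by Lemma~\ref{lem:one}. Each of these intervals is $[-\varepsilon,f2^h+\varepsilon]$, except that in case (b) the lower end is raised by $\mu$ for one occurrence of $\varphi$.

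By induction on $r$, we refute every extension of $\tau$ to the windows of $u_0$ and $u_r$ for which $D_r$ does not lie in $I_r$. For $r=0$ there is none. For the step, branch on the window of $u_{r-1}$. In each branch, either $D_{r-1}$ does not lie in $I_{r-1}$, and that case is already refuted, or Lemma~\ref{lem:one} applies to the $r$th constraint.

The residue of the sum is $D_\ell+\delta$, where $\delta=(-b_R)^{(j')}-\sum_r(-b_r)^{(j')}$. We have $0\le\delta<\ell$, and $\delta=0$ if $j'=0$. Hence $\ell\varepsilon+\delta<f$, and $I_\ell+\delta$ is contained in~\eqref{eq:int}. This proves the first claim.

Now branch on the unassigned bits in the windows of $u_0$ and $u_\ell$, or of the variables of the general constraint. In each branch the residue is congruent to an integer $A=f\rho+\theta$ with $|\theta|\le M(f-1)$. In case (a), $A\le-f$; note that $f=1$ when $j=0$. In case (b), $A\le f(\rho+M)\le\mu-f$. So $A$ is smaller than every integer $B$ in~\eqref{eq:int}. Also
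\[
B-A<f(\ell2^h+1+|\rho|+M)\le f2^t.
\]
Thus the residue does not lie in~\eqref{eq:int}, and every branch is refuted.

For unit constraints, $Q\le4$ and $f=O(\ell)$, and each of the $\ell$ induction steps considers $O((f2^t)^3)$ assignments. For a general constraint, $f=O(\alpha)$ and there are at most $f^K$ branches.
\end{proof}

\subsection{A Sparse System of Mainly Difference Constraints}

Next we eliminate the variables that occur only in unit constraints. The argument is the usual closure argument for such constraints~\cite{JMSY,LM}. We include it because we need the derived constraints to be rows.

\begin{lemma}\label{lem:hub}
If the constraints have no integer solution, then there are a set $H$ of at most $K$ variables and a set of $O(K^2+N)$ rows such that the sums of these rows involve only $H$ and have no solution in $\Z^H$.
\end{lemma}

\begin{proof}
Form a digraph on $\{0,\pm x_1,\dots,\pm x_n\}$. Write each unit constraint as $u+v\ge b$, and represent it by the arcs $-u\to v$ and $-v\to u$ of weight $b$. A path or cycle from $u$ to $v$ of weight $c$ is a row with sum $v-u\ge c$. If some cycle has positive weight, take that row and $H=\emptyset$.

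Otherwise, let $D(u,v)$ be the largest weight of a walk from $u$ to $v$, or $-\infty$ if there is none. It is attained by a path, and $D(u,v)=D(-v,-u)$. For a variable $z$, put
\[
L_z=\lceil D(-z,z)/2\rceil,\qquad U_z=\lfloor-D(z,-z)/2\rfloor.
\]
If $L_z>U_z$ for some $z$, take $H=\{z\}$ and the two corresponding paths.

In the remaining case, let $H$ consist of the variables of the general constraints. Take these constraints as rows, together with a heaviest path from $u$ to $v$ for all distinct $u,v\in\{0\}\cup\pm H$ that are joined by a path.

Suppose that integer values for some set of variables satisfy $v-u\ge D(u,v)$ for all nodes $u,v$ that have values, including $0$. We show that any further variable $z$ can be given an integer value that keeps this property. The new conditions are
\[
L_z\le z\le U_z,\qquad u+D(u,z)\le z\le v-D(z,v).
\]
It suffices to compare each lower bound with each upper bound. We have $L_z\le U_z$. The triangle inequality for $D$ gives $u+D(u,z)\le v-D(z,v)$. The walk $-v\to-z\to z\to v$ gives $2v\ge2D(z,v)+D(-z,z)$, so $L_z\le v-D(z,v)$ by integrality. Symmetrically, $u+D(u,z)\le U_z$.

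An integer solution of the rows would therefore extend to a solution of all the constraints.
\end{proof}

Fix such a set $H$ and such rows. For $p\in\Z^H$, regarded as a candidate for $x^{(j)}$, put
\[
\rho_R(j,p)=a_R\cdot p+(-b_R)^{(j)}.
\]
Reading the next bits $d\in\{0,1\}^H$ gives
\begin{equation}\label{eq:rec}
\rho_R(j-1,2p+d)=2\rho_R(j,p)+\theta,\qquad \theta=a_R\cdot d+(-b_R)[j-1],\quad|\theta|\le M.
\end{equation}
Call $p$ \emph{viable at level $j$} if no $\rho_R(j,p)$ is violating at level $j$. By Lemma~\ref{lem:hub}, no vector is viable at level $0$.

Let $j_0$ be the largest $T$ plus $\lceil\log(2n+1)\rceil$, so that $j_0=O(N)$. At every level $j\ge j_0$ there are no bits or digits, and $p=0$ is viable because $\rho_R(j,0)\in\{-1,0\}$.

\begin{theorem}\label{thm:conj}
If a set of constraints has no integer solution, then the assignment that makes them all true can be refuted from the encoding in $(N\alpha)^{O(K)}$ steps.
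\end{theorem}

\begin{proof}
Let $h$ be least with $2^h\ge2M$, and let $t$ be least with $2^t\ge(2n+3)2^h$. Call $R$ \emph{open} at $(j,p)$ if $\rho_R(j,p)<M$. By~\eqref{eq:rec}, a row that is not open at $(j,p)$ is not open at $(j-1,2p+d)$.

Let $p$ be viable at level $j$ and of the form $x^{(j)}$ with $x\in[0,2^S)^H$. Define the partial assignment $\pi(j,p)$ as follows.
\begin{enumerate}[(i)]
\item It makes all the constraints true.
\item It assigns the window $[j,j+t)$ of $H$ according to the low $t$ bits of $p$.
\item It sets $s_{\varphi,i}=0$ for all $i\ge j+h$ and all constraints $\varphi$ in open rows.
\end{enumerate}
We refute all these assignments by induction on $j$. This suffices, because $\pi(j_0,0)$ consists of (i) alone. There are none for $j=0$.

For $j\ge1$, take such an assignment and fix one $p$ that gives rise to it. Branch on the bits $d$ of $H$ in position $j-1$, and put $p'=2p+d$. Any row that is open at $(j-1,p')$ is open at $(j,p)$. Its constraints therefore have zero digits from position $j+h$ on, and $|\rho_R(j-1,p')|\le3M$. Hence Lemma~\ref{lem:row} is available for it at level $j-1$, with parameters $h+1$ and $t+1$.

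If $p'$ is not viable, case (a) refutes the branch. Otherwise, consider the digits $s_{\varphi,j+h-1}$ of the constraints in rows that are open at $(j-1,p')$. Since $2^h\ge2M\ge\rho_R(j-1,p')+M+1$, case (b) refutes the value $1$ for each of them. We branch on them one at a time. The only remaining branch extends $\pi(j-1,p')$, and it is refuted by induction.

To count the steps, let $r$ be the number of rows. The set of open rows is determined by the position of $p$ relative to $r$ hyperplanes in dimension at most $K$. So there are at most $(r+1)^K$ such sets at each level. There are at most $2^{tK}$ windows, and $2^t=O(n\alpha)$. Thus each of the $O(N)$ levels has $(N\alpha)^{O(K)}$ distinct assignments $\pi(j,p)$, and each costs $(N\alpha)^{O(K)}$ steps.
\end{proof}

\subsection{Arbitrary Quantifier-Free Presburger Formulas}

\begin{theorem}\label{thm:sim}
Suppose that $\Phi$ has a lazy refutation of size $s$. Suppose that in each of its theory lemmas the general constraints mention at most $K\ge1$ variables in total, and that all norms are at most $\alpha\ge2$. Then, for every $S\ge1$, the formula $\Enc_S(\Phi)$ has a resolution refutation of size $s\,(N\alpha)^{O(K)}$.
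\end{theorem}

\begin{proof}
We may assume that no lemma contains complementary literals. The negations of the literals of a lemma are constraints with no integer solution. By Theorem~\ref{thm:conj}, we can derive a subclause of the lemma from the encoding. Replacing premises by subclauses does not increase the size of a resolution refutation.
\end{proof}

Taking $K=1$ and $\alpha=2$ gives the following.

\begin{corollary}\label{cor:dl}
Let all atoms of $\Phi$ be unit constraints. If $\Phi$ has a lazy refutation of size $s$, then $\Enc_S(\Phi)$ has a resolution refutation of size $sN^{O(1)}$ for every $S$. In particular, every unsatisfiable conjunction of difference constraints has a bit-level refutation of size polynomial in $N$.
\end{corollary}

Table~\ref{tbl} lists the notation that we continue to use.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}
\hline
\emph{Symbol}&\emph{Meaning}\\ \hline\hline
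$S$&Number of bits per integer variable\\ \hline
$N$&Size of the encoding\\ \hline
$K$&Bound on the number of variables in the general constraints of a lemma\\ \hline
$\alpha$, $M$&Bound on $\|a\|$, and $\alpha+1$\\ \hline
$H$&Variables that remain after Lemma~\ref{lem:hub}\\ \hline
$\rho_R(j,p)$&$a_R\cdot p+\lfloor-b_R/2^j\rfloor$\\ \hline
\end{tabular}
\caption{\bf Notation.}\label{tbl}
\end{table}

\section{Improvements}\label{sec:imp}

The factor $N^{O(K)}$ arose from storing about $\log n$ bits of every variable in $H$. We now store a number of bits that depends only on $K$ and $\alpha$. Discard rows until their sums form a \emph{minimal} system with no integer solution, and define viability with respect to the remaining rows.

\subsection{Minimal Systems Have Small Slack}

The next lemma adapts the proximity argument of~\cite{CGST}. The idea that a constraint with large slack can be dropped also appears in~\cite{NSZ}.

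\begin{lemma}\label{lem:thin}
Let $W=K(M+1)\alpha^K$. If $p$ is viable at level $j$, then $-M\le\rho_R(j,p)\le W$ for every row $R$.
\end{lemma}

\begin{proof}
Put $x=2^jp$ and $\delta=2^jM$. Every row $R'$ satisfies
\[
a_{R'}\cdot x-b_{R'}\ge2^j\rho_{R'}(j,p)\ge-\delta.
\]
Fix $R$. By minimality, some $z\in\Z^H$ satisfies all the other rows.

Consider the cone of vectors on which each form $a_{R'}$ and each coordinate either vanishes or has the same sign as on $x-z$. It is pointed. By Cramer's rule, it is generated by integer vectors with entries at most $\alpha^{K-1}$ in absolute value. By Carath\'eodory's theorem, $x-z=\sum_i\lambda_ig_i$ with $\lambda_i\ge0$ and at most $K$ such generators $g_i$. Put
\[
\mu_i=\max(0,\lfloor\lambda_i-\delta\rfloor),\qquad z'=z+\sum_i\mu_ig_i.
\]
Then $0\le\lambda_i-\mu_i\le\delta+1$, and $\lambda_i-\mu_i\ge\delta$ whenever $\mu_i>0$.

Let $R'\ne R$. If no $i$ has both $\mu_i>0$ and $a_{R'}\cdot g_i<0$, then $a_{R'}\cdot z'\ge a_{R'}\cdot z\ge b_{R'}$. If some $i$ does, then all the numbers $a_{R'}\cdot g_i$ are nonpositive integers, and so $a_{R'}\cdot z'\ge a_{R'}\cdot x+\delta\ge b_{R'}$.

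Thus the integer point $z'$ satisfies every row other than $R$, and it must violate $R$. Consequently,
\[
2^j\rho_R(j,p)\le a_R\cdot x-b_R<a_R\cdot(x-z')\le K(\delta+1)\alpha^K\le2^jW.\qedhere
\]
\end{proof}

\subsection{A Polynomial of Fixed Degree}

\begin{theorem}\label{thm:fpt}
Theorems~\ref{thm:conj} and~\ref{thm:sim} also hold with $\alpha^{O(K^2)}N^{O(1)}$ in place of $(N\alpha)^{O(K)}$. The implied constants are absolute.
\end{theorem}

\begin{proof}
It suffices to treat Theorem~\ref{thm:conj}. Let $g$ be least with $2^g>4W$, so that $g=O(K\log\alpha)$. Let $\tau_j$ make all the constraints true and set $s_{\varphi,i}=0$ for all $i\ge j+g$ and all $\varphi$ in the rows. Thus $\tau_{j-1}$ extends $\tau_j$.

Call an assignment to the window $[j,j+g)$ of $H$ \emph{good} if it agrees with the low $g$ bits of some vector that is viable at level $j$. We establish the following statements for decreasing $j$.
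\begin{enumerate}
\item[$(A_j)$] $\tau_j\cup\omega$ is refuted for every assignment $\omega$ to that window that is not good.
\item[$(B_j)$] $\tau_j\cup\{s_{\varphi,j+g-1}=1\}$ is refuted for every $\varphi$ in the rows that has this digit.
\end{enumerate}
No window is good at level $0$, so $(A_0)$ refutes $\tau_0$ by branching. Then $(B_1),\dots,(B_{j_0})$ refute $\tau_1,\dots,\tau_{j_0}$ in turn, and $\tau_{j_0}$ is the required assignment.

For $j\ge j_0$, statement $(A_j)$ is vacuous. Let $j\ge1$, and assume $(A_i)$ for all $i\ge j$. We derive $(B_j)$ and $(A_{j-1})$.

Let $\omega$ assign the window $[j-1,j+g)$ of $H$. If its upper $g$ bits are not good, then $\tau_j\cup\omega$ is already refuted. Otherwise, choose a viable $p$ with these bits. Put $p'=2p+d$, where $d$ is the lowest column of $\omega$. Consider a row $R$ of length $\ell$, and put $\rho=\rho_R(j-1,p')$. By Lemma~\ref{lem:thin} and~\eqref{eq:rec}, $|\rho|\le3W$.

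Lemma~\ref{lem:row} needs a longer window, but only for the variables in $a_R$. Let $t=g+2+\lceil\log\ell\rceil$, and branch on the remaining bits of these variables in $[j-1,j-1+t)$. Let $j\le i\le j-1+t-g$. If the residue of $R$ on $[i,i+g)$ does not lie in $[-M,W]$, then by Lemma~\ref{lem:thin} no completion of that window to all of $H$ is good. Branching on the completions and using $(A_i)$ refutes this case.

In each remaining branch, the residue on $[i,i+g)$ is congruent to some $v_i\in[-M,W]$, for all these $i$. We claim that the residue on the longer window $[i,j-1+t)$ is also congruent to $v_i$. This is immediate for the largest $i$. If it holds for $i+1$, then by~\eqref{eq:rec} the residue on $[i,j-1+t)$ is congruent to $2v_{i+1}+\theta$ with $|\theta|\le M$. This integer is congruent to $v_i$ modulo $2^g$ and differs from it by at most $4W$. The two are therefore equal, which proves the claim. Likewise $v_j=\rho_R(j,p)$. One more use of~\eqref{eq:rec} shows that the residue on $[j-1,j-1+t)$ is $\rho$.

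Since $2^t\ge3W+\ell2^{g+1}+M+1$, Lemma~\ref{lem:row} now applies at level $j-1$ with $h=g+1$. There are two cases.
\begin{enumerate}[$\bullet$]
\item If $p'$ is not viable, apply the above to a row with a violating value. Case (a) refutes $\tau_j\cup\omega$.
\item If $p'$ is viable, then $\rho\le W$ for every row, so $2^g\ge\rho+M+1$. Case (b) refutes $\tau_j\cup\omega\cup\{s_{\varphi,j+g-1}=1\}$ for every $\varphi$ in the rows.
\end{enumerate}
Branching over all $\omega$ gives $(B_j)$. If the lower $g$ bits of $\omega$ are not good at level $j-1$, then the second case cannot occur. Branching on the top column of $\omega$ therefore gives $(A_{j-1})$.

There are $O(N)$ levels and $2^{(g+1)K}$ choices of $\omega$ at each. For each choice we consider $N^{O(1)}$ pairs $(R,\varphi)$. Lengthening the window makes $O(\ell^2)$ branches for a row of unit constraints and $2^{O(K)}$ branches for a general constraint. Each branch costs at most $2^{gK}$ steps, or one application of Lemma~\ref{lem:row} with $2^t=O(\ell W)$. The total is $2^{O(gK)}N^{O(1)}=\alpha^{O(K^2)}N^{O(1)}$.
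\end{proof}

For a formula with at most $k\ge1$ general constraints of width at most $w$, the overhead is thus $(wa_{\max})^{O(k^2w^2)}N^{O(1)}$. In the regime reported in~\cite{SB}, where $k$, $w$ and $a_{\max}$ are small constants, this is a polynomial of fixed degree.

\section{Comparison of the Two Approaches}\label{sec:cmp}

\subsection{The Simulation Is Strict}

The familiar chain of diamonds~\cite{SSB,BDM} separates the two approaches in one direction. We include the short argument for completeness.

\begin{proposition}
Let $\Phi_n$ be the conjunction of $x_n<x_0$ and, for $1\le i\le n$, of
\[
(x_{i-1}\le y_i\wedge y_i\le x_i)\vee(x_{i-1}\le z_i\wedge z_i\le x_i),
\]
written as four clauses. Every lazy refutation of $\Phi_n$ has size at least $2^n$. With the $S=O(\log n)$ bits prescribed in~\cite{SB}, $\Enc_S(\Phi_n)$ has a refutation of size $N^{O(1)}$.
\end{proposition}

\begin{proof}
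Choose one side of each diamond and make its atoms true. On the other side, make the first atom false and the second true. Make $x_n<x_0$ true. This assignment satisfies the skeleton, so it falsifies some lemma. The middle variables of the unchosen sides are bounded only from above, so that lemma must contain the negations of all the chosen atoms. Hence the $2^n$ choices need different lemmas.

In the encoding, refute all values of $(x_0,x_i)$ with $x_i<x_0$ by induction on $i$. The step branches on $x_{i-1},y_i,z_i$ and evaluates four atoms. Finally, branch on $x_0,x_n$ and evaluate $x_n<x_0$. This takes $2^{5S}N^{O(1)}$ steps.
\end{proof}

\subsection{Many Non-Difference Constraints}

Let $\Psi_n$ be the system
\[
x_0=0,\qquad x_{i-1}+x_i=3y_i\quad(1\le i\le n),\qquad x_n=1.
\]
Each equation $a\cdot x=b$ is written as $(a\cdot x\ge b)\wedge\neg(a\cdot x\ge b+1)$. The system is infeasible modulo $3$, so a lazy refutation needs only one lemma. Here $K=2n+1$ and $\alpha=5$.

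\begin{theorem}\label{thm:lb}
The smallest resolution refutation of $\Enc_S(\Psi_n)$ has size at most $2^{3S}N^{O(1)}$ and at least $2^{\Omega(\min(n,S))}$.
\end{theorem}

\begin{proof}
For the upper bound, refute every value of $x_i$ that is not divisible by $3$, by induction on $i$. The step branches on $x_{i-1}$ and $y_i$ and evaluates.

For the lower bound, let $m=\lfloor\min(n/3,S/12)\rfloor$, which we may assume to be large. By setting the first variables to zero and renumbering, we may assume that $n=3m$.

\medskip\noindent\emph{A flow problem on a grid.}
Consider the grid of \emph{cells} $(i,j)$ with $1\le i\le3m$ and $0\le j<3m$. The edge between $(i,j)$ and $(i+1,j)$ carries a value $\xi_{i,j}\in\{0,1,2\}$. The edge between $(i,j-1)$ and $(i,j)$ carries a value $r_{i,j}\in\{0,1,2\}$. On the boundary, fix $\xi_{n,0}=1$, and fix all other $\xi_{0,j}$, $\xi_{n,j}$, $r_{i,0}$ and $r_{i,3m}$ to $0$. The cell $(i,j)$ is \emph{satisfied} if
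\[
r_{i,j}\equiv r_{i,j+1}+\xi_{i-1,j}+\xi_{i,j}\pmod3.
\]
After multiplication by $(-1)^i$, these are the conservation equations of a flow modulo $3$ whose total demand is nonzero. So there are edge assignments that violate exactly one cell. The violation can be moved along any path by changing only the edges of that path.

An edge assignment determines values for the Boolean variables as follows. Put $x_i=\sum_j\xi_{i,j}16^j$. In both circuits of the $i$th equation, set the carry at column $4j$ to $-r_{i,j}$. If $(i,j)$ is satisfied, let the $j$th hexadecimal digit of $y_i$ be
\[
\eta=(16r_{i,j+1}+\xi_{i-1,j}+\xi_{i,j}-r_{i,j})/3\in\{0,\dots,12\},
\]
and evaluate slices $4j,\dots,4j+3$. By~\eqref{eq:col}, they produce the carry $-r_{i,j+1}$, so all their clauses hold. If the cell is violated, give the four bits of $y_i$ and the remaining gates of these slices the values they have in some fixed satisfied state of the cell. Set the higher bits of $y_i$ to zero and evaluate all the remaining gates. These gates have constant values, and all atoms receive the truth values required by the skeleton.

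Thus each clause of the encoding holds always, or holds whenever one particular cell is satisfied. Each nonconstant variable depends only on the edges at one cell, and we \emph{attach} it to such a cell. Every value it takes is taken in some satisfied state of that cell. For variables that depend on a single edge, this holds because every cell has at least two edges.

\medskip\noindent\emph{A random restriction.}
Divide the grid into $m^2$ \emph{blocks} of $3\times3$ cells. Give each block an independent uniform offset in $\{0,1,2\}$. If a block has the same offset as all its (at most four) neighbours, its \emph{live} cells are those in the row or column of the block indexed by that offset. In every other block, all cells are live. The live cells of any block, and of any two adjacent blocks, form a connected set. Any given cell fails to be live with probability at least $3^{-5}$.

Now take an edge assignment that violates just one cell, a live one. Add to it an independent uniform multiple of the circulation around each unit square. Call an edge assignment \emph{admissible} if it violates exactly one cell and agrees with this random assignment on every edge at a cell that is not live. The violated cell is then live.

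Given the offsets, the state of a cell that is not live is uniform among its at most $27$ satisfied states. It depends only on the random multiples of the squares that contain the cell.

Say that a clause \emph{touches} a block if it has a literal that is not identically false and whose variable is attached to a cell of the block. Suppose that $C$ touches at least $m/12$ blocks. Among them, choose at least $m/108$ whose block coordinates agree modulo $3$, and choose one such literal for each. With probability at least $3^{-8}$, the cell of that literal is not live and the literal is true. These events are independent, since they involve disjoint sets of offsets and of squares. So, except with probability at most $(1-3^{-8})^{m/108}$, all admissible assignments satisfy $C$.

Suppose that a refutation has fewer than $(1-3^{-8})^{-m/108}$ clauses. We can then fix the random choices so that no admissible assignment falsifies a clause of it that touches at least $m/12$ blocks.

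\medskip\noindent\emph{A clause that touches many blocks.}
For a clause $C$, let $Z(C)$ be the set of blocks that contain the violated cell of some admissible assignment falsifying $C$. An initial clause has $|Z(C)|\le1$, and the empty clause has $|Z(C)|=m^2$. For a resolvent, $Z$ is contained in the union of the sets of the two premises. Hence some clause $C$ of the refutation has
\[
m^2/3\le|Z(C)|\le2m^2/3.
\]

At least $m/3$ pairs of adjacent blocks have exactly one member in $Z(C)$. This is clear if every row of blocks contains both members and nonmembers. Otherwise some row consists of one kind only, and at least $m/3$ columns contain a block of the other kind.

The clause $C$ touches at least one block of each such pair. If it touched neither, we could move the violation from one block to the other through their live cells, and $C$ would stay false. So $C$ touches at least $m/12$ blocks. As $Z(C)\ne\emptyset$, this contradicts our choice.
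\end{proof}

The bound of~\cite{SB} prescribes $S=\Theta(n)$ bits for $\Psi_n$. With ordinary adders, $N$ is then polynomial in $K$, and Theorems~\ref{thm:conj} and~\ref{thm:lb} place the refutation size between $2^{\Omega(K)}$ and $2^{O(K\log K)}$. The exponent in Theorem~\ref{thm:conj} is therefore optimal up to a logarithmic factor. For $S\le n$, the logarithm of the refutation size is $\Theta(S)$, up to an additive $O(\log N)$.

\section{Conclusions and Future Work}\label{sec:con}

When the non-difference constraints mention few variables, finite instantiation loses only a polynomial factor in proof size against a lazy procedure on the input atoms, and it can gain an exponential factor. In this regime, using more bits than necessary costs only a polynomial factor in simulating the lazy proof. When the non-difference constraints mention many variables, the simulation fails, and the proof size can be exponential in the number of bits.

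\subsection{New Atoms}

Lazy procedures that introduce new atoms refute the chain of diamonds quickly. Our simulation covers such a procedure if its new atoms are added to the encoding. We do not know whether it can be simulated without adding them when the constants are large.

\subsection{Other Open Problems}

We do not know whether the two upper bounds can be combined into $(K\alpha)^{O(K)}N^{O(1)}$. It is also open whether some fixed decision heuristic finds these refutations in polynomial time, even for a single negative cycle.

\begin{thebibliography}{99}

\bibitem{BL} P.~Beame and V.~Liew. Toward verifying nonlinear integer arithmetic. \emph{Journal of the ACM}, 66(3), 2019.

\bibitem{BP} P.~Beame and T.~Pitassi. Simplified and improved resolution lower bounds. In \emph{Proc. FOCS}, 1996.

\bibitem{BDM} N.~Bj{\o}rner, B.~Dutertre, and L.~de~Moura. Accelerating lemma learning using joins: DPLL($\sqcup$). Short paper, \emph{LPAR}, 2008.

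\bibitem{CGST} W.~Cook, A.~M.~H. Gerards, A.~Schrijver, and \'E.~Tardos. Sensitivity theorems in integer linear programming. \emph{Mathematical Programming}, 34:251--264, 1986.

\bibitem{DR} S.~Dantchev and S.~Riis. ``Planar'' tautologies hard for resolution. In \emph{Proc. FOCS}, 2001.

\bibitem{JMSY} J.~Jaffar, M.~J. Maher, P.~J. Stuckey, and R.~H.~C. Yap. Beyond finite domains. In \emph{Proc. PPCP}, 1994.

\bibitem{LM} S.~K. Lahiri and M.~Musuvathi. An efficient decision procedure for UTVPI constraints. In \emph{Proc. FroCoS}, 2005.

\bibitem{NSZ} M.~N\"agele, R.~Santiago, and R.~Zenklusen. Congruency-constrained TU problems beyond the bimodular case. In \emph{Proc. SODA}, 2022. arXiv:2109.03148.

\bibitem{PJ} J.~Petke and P.~Jeavons. The order encoding: from tractable CSP to tractable SAT. In \emph{Proc. SAT}, 2011.

\bibitem{PD} K.~Pipatsrisawat and A.~Darwiche. On the power of clause-learning SAT solvers as resolution engines. \emph{Artificial Intelligence}, 175(2):512--525, 2011.

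\bibitem{RKG} R.~Robere, A.~Kolokolova, and V.~Ganesh. The proof complexity of SMT solvers. In \emph{Proc. CAV}, 2018.

\bibitem{SB} S.~A. Seshia and R.~E. Bryant. Deciding quantifier-free Presburger formulas using parameterized solution bounds. \emph{Logical Methods in Computer Science}, 1(2:6):1--26, 2005.

\bibitem{SSB} O.~Strichman, S.~A. Seshia, and R.~E. Bryant. Deciding separation formulas with SAT. In \emph{Proc. CAV}, 2002.

\bibitem{Ves} S.~I. Veselov. The proof of a generalization of Borosh--Treybig's hypothesis for Diophantine equations (in Russian). \emph{Diskretn. Anal. Issled. Oper., Ser.~1}, 8(1):17--22, 2001. See also arXiv:0806.4966.

\bibitem{WB} P.~Wolper and B.~Boigelot. On the construction of automata from linear arithmetic constraints. In \emph{Proc. TACAS}, 2000.

\end{thebibliography}
\end{document}
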